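\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\DUC}{\mathfrak{D}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bo}{\mathbf{o}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Fix}{Fix}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Generalized hyperbolicity implies structural stability\\ outside a negligible set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a generalized-hyperbolic diffeomorphism of a separable Banach space is topologically conjugate, outside a negligible set, to each of its small bounded Lipschitz perturbations. Nothing is assumed about the regularity of the splitting or the geometry of the space. The conjugacy is a homeomorphism, close to the identity, between invariant dense $G_\delta$ sets. These sets are homeomorphic to the whole space. They contain all compact invariant sets and any prescribed subspace of countable dimension. In an arbitrary Banach space, a single homeomorphism conjugates all relatively compact trajectories, as well as residual subsets of corresponding chain classes. Thus Tikhomirov's structural stability conjecture holds up to a negligible set in every separable Banach space. Whether this set can always be removed is left open.
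\end{abstract}

\section{Introduction}

A basic purpose of hyperbolicity is to guarantee that the orbit structure of a system survives perturbation. On a compact manifold, Axiom~A and strong transversality imply that every $C^1$-close diffeomorphism is conjugate to the given one \cite{Robbin,Robinson}, and these conditions are also necessary \cite{Mane}. Tikhomirov \cite{T1} proposed the following substitute for them on a Banach space $\Bb$.

\begin{defin}\label{def:GH}
A diffeomorphism $f:\Bb\to\Bb$ is \textit{generalized hyperbolic} if there are $C\ge1$, $\lambda\in(0,1)$ and projections $P_x$, $Q_x$ ($x\in\Bb$), with ranges $E^s_x$, $E^u_x$, such that
\begin{itemize}
\item[(GH1)] $P_x+Q_x=Id$ and $\|P_x\|,\|Q_x\|\le C$;
\item[(GH2)] $Df(x)E^s_x\subseteq E^s_{f(x)}$ and $Df^{-1}(x)E^u_x\subseteq E^u_{f^{-1}(x)}$;
\item[(GH3)] $\|Df^n(x)|_{E^s_x}\|\le C\lambda^n$ and $\|Df^{-n}(x)|_{E^u_x}\|\le C\lambda^n$ for $n\ge0$.
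\end{itemize}
\end{defin}

Here $Df^n$ is the derivative of $f^n$ for $n\in\Zz$, and the projections may depend on $x$ in an arbitrary way. The main theorem of \cite{T1} derives from this definition Lipschitz shadowing, periodic shadowing, density of periodic points in the chain-recurrent set, and robustness. Robustness means that a nearby map $g$ is again generalized hyperbolic. It does not identify the dynamics of $g$ with that of $f$. The conjecture that $f$ and $g$ are conjugate is stated in \cite[Section~2.4]{T1}.

For linear $f$, conjugacy was proved by Bernardes and Messaoudi \cite{BM}; see also \cite{MNST}. In \cite[Theorem~16]{T1} it is proved when the splitting is uniformly continuous and $E^s_x\oplus Df(x)^{-1}E^u_{f(x)}$ is constant. The closest result without such hypotheses is that of \cite{T2}, which gives continuous semiconjugacies in both directions but does not assert that they are injective or surjective. That paper also proves conjugacy for an infinite product of Morse--Smale maps of the line, and records the general problem as open.

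We construct an invertible conjugacy with no additional hypothesis on $f$, at the price of discarding an exceptional set.
\begin{enumerate}
\item \textbf{Separable spaces.} The exceptional set is meager and topologically negligible. It can be made disjoint from any given subspace of countable dimension (Theorem~\ref{thm:sep}).
\item \textbf{Compact dynamics.} In every Banach space, the conjugacy is defined on all compact invariant sets at once. The admissible size of the perturbation does not depend on the set (Theorem~\ref{thm:main}).
\item \textbf{Chain recurrence.} In every Banach space, the chain classes of $f$ and $g$ correspond bijectively, and corresponding classes are conjugate on residual subsets (Theorem~\ref{thm:CR}).
\end{enumerate}

The main difficulty is the following. The classical proof of injectivity \cite{Robbin,Robinson} glues finitely many local solutions of the linearized equation, and then takes the perturbation small compared with the Lipschitz constant of the gluing. In a Banach space infinitely many local solutions are needed, and we have no uniform bound on this constant. We show that it may be allowed to grow linearly in time along a trajectory, at an arbitrary rate. We also show that such growth can be arranged on a very large set.

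Section~\ref{sec:results} contains the statements and Section~\ref{sec:ex} the examples. Section~\ref{sec:scheme} outlines the method and its sources. The proofs occupy Sections~\ref{sec:lin}--\ref{sec:SS}, and Section~\ref{sec:disc} describes what remains open.

\section{Main results}\label{sec:results}

\subsection{The uniform global $C^1$ category}

As in \cite{T1}, $\DUC(\Bb)$ is the class of $C^1$-diffeomorphisms $f$ of $\Bb$ such that
\begin{equation}\label{eq:D}
\|Df(x)\|,\ \|Df^{-1}(x)\|\le R,\qquad \|Df(x)-Df(y)\|\le r(|x-y|)
\end{equation}
for some $R\ge1$ and some nondecreasing function $r$ with $r(t)\to0$ as $t\to0$. The remainder $\mathcal R(x,v)=f(x+v)-f(x)-Df(x)v$ is then $r(\rho)$-Lipschitz in $v$ on the ball $|v|\le\rho$.

A $d$-pseudotrajectory is a sequence $\{y_k\}_{k\in\Zz}$ with $|y_{k+1}-f(y_k)|\le d$. Write $x\sim y$ if for every $d>0$ some periodic $d$-pseudotrajectory contains both points. This is a closed equivalence relation on the chain-recurrent set $CR(f)=\{x:x\sim x\}$. Its classes, the \textit{chain classes}, are invariant. We use the following part of the main theorem of \cite{T1}, and only in the proof of Theorem~\ref{thm:CR}.

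\begin{thm}[{\cite[Theorem~11]{T1}}]\label{thm:T}
Let $f\in\DUC(\Bb)$ be generalized hyperbolic. There is $M$ such that, for small $d$, every periodic $d$-pseudotrajectory is uniformly $Md$-close to a periodic trajectory. Moreover $CR(f)=\overline{Per(f)}$, and every $g\in\DUC(\Bb)$ sufficiently close to $f$ in the uniform $C^1$ distance is generalized hyperbolic.
\end{thm}

\subsection{The conjugacy theorem}

Fix $f\in\DUC(\Bb)$. For a homeomorphism $\varphi$ of $\Bb$, let $\Kk(\varphi)$ be the set of points whose full trajectory is relatively compact. Equivalently, $\Kk(\varphi)$ is the union of all compact invariant sets.

\begin{defin}\label{def:mod}
A set is \textit{$\varepsilon$-moderate for $\varphi$} if it is a countable union of sets $A$ with the following property: there is $c=c(A)$ such that, for every $n\ge1$, the set of operators
$$
\{Df(\varphi^k(x)):\ x\in A,\ |k|\le n\}
$$
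can be covered by at most $e^{cn}$ sets of diameter at most $\varepsilon$.
\end{defin}

\begin{thm}[Main theorem]\label{thm:main}
Let $\Bb$ be any Banach space, let $f\in\DUC(\Bb)$ be generalized hyperbolic, and put $L=C^2\frac{1+\lambda}{1-\lambda}$. There are $d_0,\varepsilon_0>0$, depending only on $C,\lambda,R,r$, with the following property. Let $g=f+\Delta$, where
$$
\|\Delta\|_\infty\le d_0,\qquad \Lip\Delta\le d_0 .
$$
Then $g$ is a bi-Lipschitz homeomorphism. Let $A_f$ and $A_g$ be any sets, possibly empty, that are $\varepsilon_0$-moderate for $f$ and for $g$, respectively. Then there are $G_\delta$ sets $X_f=f(X_f)$, $X_g=g(X_g)$ and a homeomorphism $H:X_f\to X_g$ such that
\begin{itemize}
\item[\rm(H1)] $g\circ H=H\circ f$ and $|H(x)-x|\le 2L\|\Delta\|_\infty$ on $X_f$;
\item[\rm(H2)] $A_f\subset X_f$ and $A_g\subset X_g$;
\item[\rm(H3)] $\Kk(f)\subset X_f$, $\Kk(g)\subset X_g$ and $H(\Kk(f))=\Kk(g)$.
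\end{itemize}
\end{thm}

In particular, $H$ maps $\Fix(f^n)$ homeomorphically onto $\Fix(g^n)$ for every $n$; these sets may be infinite-dimensional. It also gives a bijection between the compact invariant sets of $f$ and of $g$, isolated or not, under which corresponding sets are conjugate.

\subsection{Separable spaces and the chain-recurrent set}

A closed set $F\subset\Bb$ is a \textit{$Z$-set} if every continuous map of the Hilbert cube into $\Bb$ is a uniform limit of continuous maps into $\Bb\setminus F$. We call a countable union of $Z$-sets \textit{negligible}. Negligible sets are meager. By Anderson's theorem \cite{Anderson}, a separable infinite-dimensional Banach space is homeomorphic to the complement of any negligible set, by a homeomorphism arbitrarily close to the identity.

\begin{thm}\label{thm:sep}
In Theorem~\ref{thm:main}, let $\Bb$ be separable and let $E\subset\Bb$ be the linear span of a countable set. Then $X_f$ and $X_g$ can be chosen so that, in addition, both contain $E$ and both have negligible complement.
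\end{thm}

\begin{thm}\label{thm:CR}
Let $\Bb$ be any Banach space and let $f\in\DUC(\Bb)$ be generalized hyperbolic. Distinct chain classes of $f$ are at distance at least $d_0$, and $f$ is topologically transitive on each of them. If $g\in\DUC(\Bb)$ is sufficiently $C^1$-close to $f$, there is a bijection $\Omega\mapsto\Omega'$ between the chain classes of $f$ and those of $g$ such that
$$
H(\Omega\cap X_f)=\Omega'\cap X_g .
$$
Here $\Omega\cap X_f$ and $\Omega'\cap X_g$ are dense $G_\delta$ subsets of $\Omega$ and $\Omega'$.
\end{thm}

\section{Examples}\label{sec:ex}

The following examples show which sets can be prescribed in (H2). In all of them $\varphi$ is a homeomorphism with $\Lip\varphi^{\pm1}\le\ell$.

\begin{example}[Finite-dimensional sets]\label{ex:fin}
A bounded set $A$ of finite upper box dimension is $\varepsilon$-moderate for every $\varepsilon>0$. Indeed, for $\rho\le1$ it is covered by $a\rho^{-D}$ sets of diameter at most $\rho$. Choose $\rho_0\le1$ with $r(\rho_0)\le\varepsilon$ and take $\rho=\rho_0\ell^{-n}$. The operators in Definition~\ref{def:mod} are then covered by $(2n+1)a\rho_0^{-D}\ell^{Dn}$ sets of diameter at most $\varepsilon$. Consequently the linear span of any countable set is $\varepsilon$-moderate.
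\end{example}

\begin{example}[Invariant measures]
Let $\nu$ be a $\varphi$-invariant Borel probability measure. Suppose that there is a measurable partition $\{U_m\}_{m\ge1}$ with $\diam Df(U_m)\le\varepsilon$ and $\sum\nu(U_m)\log m<\infty$. Let $m(x)$ be the index of the element containing $x$. By the Borel--Cantelli lemma, almost every point lies in one of the sets
$$
\{x:\ \log m(\varphi^k(x))\le c(1+|k|)\ \text{ for all }k\in\Zz\},\qquad c=1,2,\dots
$$
Hence $\nu$ is carried by an $\varepsilon$-moderate set. Its support need not be compact.
\end{example}

\begin{example}[No exceptional set]\label{ex:all}
Suppose that, for some $a$ and all $\rho\ge2$, the set $\{Df(x):|x|\le\rho\}$ is covered by $\rho^a$ sets of diameter at most $\varepsilon_0$. The iterates of a ball grow at most exponentially, so $\Bb$ itself is $\varepsilon_0$-moderate. We may then take $X_f=X_g=\Bb$. By Example~\ref{ex:fin} the same is true whenever $\dim\Bb<\infty$, with constants independent of the dimension and of the norm.
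\end{example}

\section{Scheme of the proofs}\label{sec:scheme}

We join $f$ to $g$ by $f_t=f+t\Delta$ and move each trajectory with $t$, as in Moser's path method \cite{Moser}. A trajectory can be continued in many ways, so we need a rule that selects the direction of motion. The rule depends only on the current trajectory. It is therefore the same for increasing and decreasing $t$, and the resulting map is invertible wherever the motion is well posed in both directions.

\begin{enumerate}
\item The rule is an approximate solver of the linearized equation, glued from truncated Perron kernels. Gluing finite-time solutions by a partition of unity is the method of \cite{T2,T3}. Here we control its cost: gluing $m$ kernels costs a Lipschitz constant of order $\log m$ (Lemma~\ref{lem:log}). Logarithmic bounds of this kind come from the theory of Lipschitz extension \cite{JLS,LN}. On a moderate set they give linear growth in time (Lemma~\ref{lem:field}).

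\item Linear growth makes the motion well posed (Lemma~\ref{lem:key}). Since $Df$ is only uniformly continuous and $\Delta$ is only Lipschitz, the motion is not given by a Lipschitz differential equation. We integrate by parts and use the undifferentiated equation $x_{k+1}=f_t(x_k)$, in the spirit of Hartman's uniqueness criterion by exterior derivatives \cite[Chapter~V]{Hartman}. We then balance a Gronwall factor against a truncation error on short intervals, as in Yudovich's argument \cite{Yudovich}.

\item Relatively compact trajectories are treated by continuation in $t$ (Lemma~\ref{lem:compact}).
\end{enumerate}

\section{Inhomogeneous linear equations}\label{sec:lin}

\subsection{Constants and kernels}

Choose $N\ge1$ such that
$$
C^2\lambda^N\le\eta:=\frac1{128(N+1)},\qquad\text{and put}\quad \varepsilon_0=\eta/C^2 .
$$
Then choose $\delta\in(0,1/2]$ and $d_0>0$ such that
\begin{equation}\label{eq:const}
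2Rd_0\le1,\quad 4Ld_0<\delta,\quad r(2\delta)+d_0\le\frac1{16L},\quad
r\bigl((2R)^N(3\delta+Nd_0)\bigr)\le\varepsilon_0 .
\end{equation}
Fix $\Delta$ as in Theorem~\ref{thm:main} and put $d=\|\Delta\|_\infty$. For $t\in[0,1]$, the map $f_t=(Id+t\Delta\circ f^{-1})\circ f$ is a homeomorphism with $\Lip f_t^{\pm1}\le2R$. Moreover $|f_t^{\pm1}(x)-f_s^{\pm1}(y)|\le2R(|x-y|+d)$. Hence, for all $s,t\in[0,1]$,
\begin{equation}\label{eq:window}
\|Df(f_t^i(x))-Df(f_s^i(y))\|\le\varepsilon_0\qquad\text{if }|x-y|\le3\delta,\ |i|\le N .
\end{equation}
Write $\bo_t(x)=\{f_t^k(x)\}_{k\in\Zz}$.

A \textit{kernel} is a sequence $G=\{G_i\}_{i\in\Zz}$ of operators on $\Bb$ with $\|G_i\|\le C^2\lambda^{|i|}$ and $G_i=0$ for $|i|>N$. We use the norm $\|G\|=\sum_i\|G_i\|$, so that $\|G\|\le L$. The \textit{defect} of $G$ along a sequence $\bx=\{x_k\}$ is
$$
e(G,\bx)=\max_i\bigl\|G_i-Df(x_{i-1})G_{i-1}-\mathbf 1_{\{i=0\}}Id\bigr\| .
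$$
Only the indices $-N\le i\le N+1$ contribute, and
\begin{equation}\label{eq:defect}
|e(G,\bx)-e(G,\by)|\le C^2\max_{|i|\le N}\|Df(x_i)-Df(y_i)\| .
\end{equation}

\begin{defin}
A kernel $G$ is \textit{admissible at $x$} if $e(G,\bo_t(x))\le4\eta$ for all $t\in[0,1]$. A \textit{field} on a subset of $\Bb$ assigns to each of its points a kernel admissible at that point. A nonempty set $U$ is a \textit{cell} if a single kernel is admissible at all $x$ with $\dist(x,U)<3\delta$.
\end{defin}

The kernels admissible at a given point form a convex set.

\begin{lem}\label{lem:cell}
Let $U\ne\emptyset$. Suppose that, for some $s\in[0,1]$, we have $\|Df(f_s^i(y))-Df(f_s^i(z))\|\le\varepsilon_0$ for all $y,z\in U$ and $|i|\le N$. Then $U$ is a cell. In particular, every one-point set is a cell.
\end{lem}

\begin{proof}
Fix $z\in U$. Put $G_i=Df^i(z)P_z$ for $0\le i\le N$ and $G_i=-Df^i(z)Q_z$ for $-N\le i<0$. By (GH1) and (GH3) this defines a kernel. In $e(G,\bo_0(z))$ only the terms $i=-N$ and $i=N+1$ can be nonzero, so $e(G,\bo_0(z))\le C^2\lambda^N\le\eta$.

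Let $y\in U$ and $|x-y|<3\delta$. Pass from $\bo_0(z)$ to $\bo_s(z)$, then to $\bo_s(y)$, and then to $\bo_t(x)$. By \eqref{eq:window}, \eqref{eq:defect} and the hypothesis, each of these three steps increases the defect by at most $\eta$.
\end{proof}

\begin{remark}
This is the only use of generalized hyperbolicity in Theorems~\ref{thm:main} and~\ref{thm:sep}. Thus they do not need (GH2). For the corresponding observation about linear operators, see \cite{MNST}.
\end{remark}

\subsection{Fields with slowly growing Lipschitz constants}

\begin{lem}\label{lem:log}
Let $V$ be a union of $m$ cells. On $\{x:\dist(x,V)\le2\delta\}$ there is a field with Lipschitz constant at most $6L(1+\log m)/\delta$.
\end{lem}

\begin{proof}
Let $U_1,\dots,U_m$ be the cells and $G^1,\dots,G^m$ their kernels. Put $q=1+\log m$ and
$$
u_j(x)=(3\delta-\dist(x,U_j))_+,\qquad a(x)=\frac{u(x)}{\|u(x)\|_q},\qquad
\Gamma(x)=\sum_{j=1}^m a_j(x)^q\,G^j .
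$$
On the set in question $\|u(x)\|_q\ge\delta$, and $\Gamma(x)$ is a convex combination of kernels admissible at $x$. Each $u_j$ is $1$-Lipschitz and $m^{1/q}\le3$, so
$$
\|a(x)-a(y)\|_q\le\frac2\delta\|u(x)-u(y)\|_q\le\frac6\delta|x-y| .
$$
The segment from $a(x)$ to $a(y)$ lies in the unit ball of $\ell^q$. Integrating along it and applying H\"older's inequality, we get $\sum_j|a_j(x)^q-a_j(y)^q|\le q\|a(x)-a(y)\|_q$. Since $\|G^j\|\le L$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:field}
Let $A_f$, $A_g$ be as in Theorem~\ref{thm:main}. There is a locally Lipschitz field $\Gamma$ on $\Bb$ with the following property. If $\{z_k\}$ is the $f$-trajectory of a point of $A_f$ or the $g$-trajectory of a point of $A_g$, then there is $c>0$ such that
\begin{equation}\label{eq:growth}
\Lip\bigl(\Gamma|_{B(z_k,\delta)}\bigr)\le c(1+|k|),\qquad k\in\Zz .
\end{equation}
\end{lem}

\begin{proof}
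List the pieces of $A_f$ and $A_g$ from Definition~\ref{def:mod} as $A^1,A^2,\dots$, allowing empty pieces. Let $\varphi_l\in\{f,g\}$ be the map corresponding to $A^l$, and put $O_{l,n}=\bigcup_{|k|\le n}\varphi_l^k(A^l)$.

Take the cover given by Definition~\ref{def:mod} for $n+N$. To each $y\in O_{l,n}$ assign $2N+1$ of its members that contain the operators $Df(\varphi_l^i(y))$, $|i|\le N$. By Lemma~\ref{lem:cell}, the points with the same assignment form a cell. Hence there is $c_l>0$ such that $O_{l,n}$ is a union of at most $e^{c_l(n+1)}$ cells for every $n\ge0$.

For $p\ge1$ put
$$
V_p=\{0\}\cup\bigcup\{O_{l,n}:\ l\le p,\ c_l(n+1)\le2^p\},\qquad V=\bigcup_pV_p .
$$
The sets $V_p$ increase. Since $O_{l,n}$ increases with $n$, the set $V_p$ is a union of at most $1+p\exp(2^p)$ cells. Lemma~\ref{lem:log} gives a field $\Gamma^p$ on $\{\dist(\cdot,V_p)\le2\delta\}$ with Lipschitz constant at most $12\cdot2^pL/\delta$. Define $\chi_0=0$ and
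$$
\chi_p(x)=\min\Bigl\{1,\ p\bigl(2-\dist(x,V_p)/\delta\bigr)_+\Bigr\},\qquad
\Gamma'=\sum_{p\ge1}(\chi_p-\chi_{p-1})\Gamma^p .
$$
The functions $\chi_p$ are $(p/\delta)$-Lipschitz and nondecreasing in $p$. The $p$-th term of the series, extended by zero, is therefore $13\cdot2^pL/\delta$-Lipschitz on $\Bb$.

Every point of $W=\{\dist(\cdot,V)<2\delta\}$ has a neighborhood on which $\chi_p=1$ for all large $p$. So on $W$ the series is locally a finite convex combination, and $\Gamma'$ is a locally Lipschitz field there. On the $\delta$-neighborhood of $V_p$ only the first $p$ terms occur. The Lipschitz constant of $\Gamma'$ on this neighborhood is thus at most $26\cdot2^pL/\delta$.

One-point sets are cells. A locally finite, locally Lipschitz partition of unity subordinate to the open balls of radius $3\delta$ therefore yields a locally Lipschitz field $\Gamma''$ on $\Bb$. Let $\chi:\Bb\to[0,1]$ be a Lipschitz function equal to $1$ where $\dist(\cdot,V)\le\delta$ and to $0$ where $\dist(\cdot,V)\ge3\delta/2$. Put $\Gamma=\chi\Gamma'+(1-\chi)\Gamma''$.

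Finally, let $z_0\in A^l$ and $z_k=\varphi_l^k(z_0)$. Then $z_k\in V_p$ for the least $p\ge l$ with $2^p\ge c_l(1+|k|)$. For this $p$ we have $2^p\le2^l+2c_l(1+|k|)$, which proves \eqref{eq:growth}.
\end{proof}

\subsection{The approximate right inverse}

Fix $\Gamma$ from now on. For a sequence $\bx$ define
$$
(T_\bx v)_k=v_k-Df(x_{k-1})v_{k-1},\qquad (S_\bx w)_k=\sum_j\Gamma_{k-j}(x_j)w_j .
$$
The coefficient of $w_j$ in $(T_\bx S_\bx w-w)_k$ is the term $i=k-j$ in the defect of $\Gamma(x_j)$ along $\{x_{j+i}\}_{i\in\Zz}$. Since $(2N+2)\,4\eta=1/16$, every trajectory $\bx$ of every $f_t$ satisfies
\begin{equation}\label{eq:S}
|(S_\bx w)_k|\le L\max_{|j-k|\le N}|w_j|,\qquad
|(T_\bx S_\bx w-w)_k|\le\frac1{16}\max_{|j-k|\le N+1}|w_j| .
\end{equation}

\section{Continuation of trajectories}\label{sec:cont}

\subsection{Polygons}

\begin{defin}
A \textit{$\tau$-polygon} is a family $\bx(t)$, $t\in[0,1]$, where $\bx(t)$ is a trajectory of $f_t$, with the following property. There are a $2d$-Lipschitz map $w:[0,1]\to\ell^\infty(\Zz,\Bb)$ and a finite subdivision of $[0,1]$ into closed intervals $J$ of length at most $\tau$, each with a marked endpoint $a_J$, such that
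\begin{equation}\label{eq:poly}
\bx(t)=\bx(a_J)+S_{\bx(a_J)}\bigl(w(t)-w(a_J)\bigr),\qquad t\in J .
\end{equation}
\end{defin}

Every coordinate $x_k(t)$ of a polygon is $2Ld$-Lipschitz in $t$. Shifting the index $k$ takes $\tau$-polygons to $\tau$-polygons. Either endpoint of an interval may be marked, so the definition does not prefer a direction of $t$.

\begin{lem}\label{lem:exist}
For all $s\in[0,1]$, $x\in\Bb$ and $\tau>0$ there is a $\tau$-polygon with $x_0(s)=x$.
\end{lem}

\begin{proof}
Let $\by$ be a trajectory of $f_a$. Put $v=S_\by u$ for $u\in\ell^\infty(\Zz,\Bb)$. The sequence $\by+v$ is a trajectory of $f_t$ if and only if
$$
u_k=(u-T_\by S_\by u)_k+\mathcal R(y_{k-1},v_{k-1})+t\Delta(y_{k-1}+v_{k-1})-a\Delta(y_{k-1}),\qquad k\in\Zz .
$$
On the ball $\|u\|_\infty\le2d$ the right-hand side has Lipschitz constant at most $\frac1{16}+L(r(2Ld)+d_0)\le\frac12$. Its norm at $u=0$ is at most $d$, and it is $d$-Lipschitz in $t$. So it has a unique fixed point $u(t)$ in this ball. This fixed point is $2d$-Lipschitz in $t$, and $u(a)=0$.

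Start from $\bo_s(x)$ and apply this construction on successive intervals to the right and to the left of $s$. In each interval, mark the endpoint nearest to $s$.
\end{proof}

\subsection{Regular points}

\begin{defin}
For $s,t\in[0,1]$, let $Y_{s,t}$ be the set of $x\in\Bb$ with the following property: whenever $\bx^m$ are $\tau_m$-polygons with $\tau_m\to0$ and $x_0^m(s)\to x$, the sequence $x^m_0(t)$ converges. Its limit is denoted by $H_{s,t}(x)$.
\end{defin}

Such sequences of polygons exist by Lemma~\ref{lem:exist}. Interlacing two of them shows that the limit depends only on $x$.

\begin{lem}\label{lem:formal}
\begin{itemize}
\item[\rm(a)] $Y_{s,t}$ is a $G_\delta$ set, $H_{s,t}$ is continuous on it, and $|H_{s,t}(x)-x|\le2Ld|t-s|$.
\item[\rm(b)] $f_s(Y_{s,t})=Y_{s,t}$ and $H_{s,t}\circ f_s=f_t\circ H_{s,t}$.
\item[\rm(c)] If $x\in Y_{s,a}$ and $H_{s,a}(x)\in Y_{a,t}$, then $x\in Y_{s,t}$ and $H_{s,t}(x)=H_{a,t}(H_{s,a}(x))$.
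\end{itemize}
\end{lem}

\begin{proof}
Let $Z_\rho(x)$ be the set of points $x_0(t)$ taken over all $\rho$-polygons with $|x_0(s)-x|<\rho$. These sets are nonempty and decrease as $\rho\downarrow0$. We have $x\in Y_{s,t}$ if and only if $\diam Z_\rho(x)\to0$, and in this case $H_{s,t}(x)\in\overline{Z_\rho(x)}$ for all $\rho$. If $|y-x|<\rho/2$, then $Z_{\rho/2}(y)\subset Z_\rho(x)$. Hence $\inf_\rho\diam Z_\rho(x)$ is upper semicontinuous in $x$, its zero set is a $G_\delta$, and $H_{s,t}$ is continuous on this set. The estimate in (a) holds along every polygon and passes to the limit.

For (b), shift the polygons by $\pm1$ and use the continuity of $f_s^{\pm1}$ and $f_t^{\pm1}$. For (c), apply the definition twice to the same sequence of polygons.
\end{proof}

\subsection{The uniqueness estimate}

In the next lemma, the allowed length of the parameter interval does not depend on $c$.

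\begin{lem}\label{lem:key}
Let $\{z_k\}$ be a trajectory of $f_s$, and let $\rho\in(0,\delta]$, $c>0$. Assume that $\Gamma$ is $c(1+|k|)$-Lipschitz on $B(z_k,\rho)$ for every $k\in\Zz$. Then $z_0\in Y_{s,t}$ whenever $2Ld|t-s|<\rho$.
\end{lem}

\begin{proof}
We take $t>s$; the other case is symmetric. Let $\bx^m$ and $\tilde\bx^m$ be two sequences of $\tau_m$-polygons such that $\tau_m\to0$ and $x_0^m(s),\tilde x_0^m(s)\to z_0$. It suffices to show that
\begin{equation}\label{eq:goal}
x_0^m(\theta)-\tilde x_0^m(\theta)\to0
\end{equation}
for $\theta=t$. Indeed, applied to pairs of subsequences of one sequence, this gives the Cauchy property.

Put $\mu=2^{-1/(N+1)}$ and $b=44LR(2N+1)$, and choose $\kappa>0$ with
\begin{equation}\label{eq:kappa}
\mu e^{bc\kappa}<1 .
\end{equation}
Relation \eqref{eq:goal} holds at $\theta=s$. We assume that it holds at some $a\in[s,t]$, and prove it for all $\theta\in[a,\min\{a+\kappa,t\}]$. Finitely many such steps reach $t$.

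\textbf{Step 1. A finite window.}
Fix $n\ge1$, and put $n'=n+N+1$ and $\Lambda=c(1+n')$. For each $k$, both $x^m_k(s)$ and $\tilde x^m_k(s)$ tend to $z_k$. Hence, for large $m$, the points $x_k^m(\sigma)$ and $\tilde x^m_k(\sigma)$ lie in $B(z_k,\rho)$ for all $|k|\le n'$ and all $\sigma\in[0,1]$ within distance $\tau_m$ of $[s,t]$. Take such an $m$ and omit it from the notation.

Let $w,\tilde w$ be the maps from \eqref{eq:poly}, and put
$$
\xi(\theta)=\bx(\theta)-\tilde\bx(\theta),\qquad
\omega(\theta)=(w-\tilde w)(\theta)-(w-\tilde w)(a),\qquad
\|v\|_p=\max_{|k|\le p}\mu^{|k|}|v_k| ,
$$
where $p\in\{n,n'\}$. For $|k|\le n'$ we have $|\xi_k|\le2\delta\le1$ and $|\omega_k|\le4d\le1$. Therefore
\begin{equation}\label{eq:bdry}
\|\xi\|_{n'}\le\|\xi\|_n+\mu^n,\qquad \|\omega\|_{n'}\le\|\omega\|_n+\mu^n .
\end{equation}
We will also use that $\mu^{|k|}\le2\mu^{|j|}$ for $|k-j|\le N+1$. Set
$$
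\Phi(\theta)=\|\xi(\theta)\|_{n'}+\|\omega(\theta)\|_{n'} .
$$

\textbf{Step 2. Integration by parts.}
The vector-valued integrals below are Riemann--Stieltjes integrals of Lipschitz maps, so no differentiability in the parameter is needed. Let $|k|\le n+1$. All sums run over $|j-k|\le N$, so that $|j|\le n'$.

Since $2Ld\le1$, the maps $\sigma\mapsto\Gamma(x_j(\sigma))$ are $\Lambda$-Lipschitz and $w$ is $1$-Lipschitz. Replacing $\Gamma(x_j(a_J))$ by $\Gamma(x_j(\sigma))$ in \eqref{eq:poly}, we get
$$
\Bigl|x_k(\theta)-x_k(a)-\sum_j\int_a^\theta\Gamma_{k-j}(x_j(\sigma))\,dw_j(\sigma)\Bigr|\le(2N+1)\Lambda\tau .
$$
The same holds for $\tilde\bx$ and $\tilde w$. Subtract the two relations and integrate by parts, using $\omega(a)=0$. This gives
\begin{equation}\label{eq:parts}
\xi_k(\theta)=\bigl(S_{\bx(\theta)}\omega(\theta)\bigr)_k+\zeta_k(\theta),\qquad |k|\le n+1,
\end{equation}
where $\zeta_k(\theta)$ differs by at most $2(2N+1)\Lambda\tau$ from
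$$
\xi_k(a)-\sum_j\int_a^\theta d\bigl[\Gamma_{k-j}(x_j)\bigr]\,\omega_j
+\sum_j\int_a^\theta\bigl[\Gamma_{k-j}(x_j)-\Gamma_{k-j}(\tilde x_j)\bigr]\,d\tilde w_j .
$$
The two integrals have norms at most $\Lambda\int_a^\theta|\omega_j|\,d\sigma$ and $\Lambda\int_a^\theta|\xi_j|\,d\sigma$, respectively. Thus, for $|k|\le n+1$,
\begin{equation}\label{eq:E}
\mu^{|k|}|\zeta_k(\theta)|\le \mathcal E(\theta):=\|\xi(a)\|_{n'}+2(2N+1)\Lambda\Bigl(\tau+\int_a^\theta\Phi(\sigma)\,d\sigma\Bigr).
\end{equation}

\textbf{Step 3. The trajectory equation.}
Both $\bx(\theta)$ and $\tilde\bx(\theta)$ are exact trajectories of $f_\theta$. Write $T=T_{\bx(\theta)}$ and $S=S_{\bx(\theta)}$. For $|k|\le n$, condition \eqref{eq:const} gives
$$
|(T\xi)_k|\le\bigl(r(2\delta)+d_0\bigr)|\xi_{k-1}|\le\frac{|\xi_{k-1}|}{16L},
$$
and \eqref{eq:parts} gives $\omega_k=(\omega-TS\omega)_k+(T\xi)_k-(T\zeta)_k$. Combining these relations with \eqref{eq:S} and \eqref{eq:bdry}--\eqref{eq:E}, we obtain at the parameter $\theta$
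\begin{align*}
\|\omega\|_{n'}&\le\tfrac18\|\omega\|_{n'}+\tfrac1{8L}\|\xi\|_{n'}+3R\mathcal E+\mu^n,\\
\|\xi\|_{n'}&\le2L\|\omega\|_{n'}+\mathcal E+\mu^n .
\end{align*}
Substituting the second inequality into the first gives $\|\omega\|_{n'}\le7R(\mathcal E+\mu^n)$. Consequently $\Phi\le22LR(\mathcal E+\mu^n)$.

\textbf{Step 4. Removing the window.}
By Gronwall's inequality,
$$
|\xi_0(\theta)|\le\Phi(\theta)\le22LR\bigl(\|\xi(a)\|_{n'}+2(2N+1)\Lambda\tau+\mu^n\bigr)e^{b\Lambda\kappa}.
$$
Let $m\to\infty$ with $n$ fixed. Then $\tau\to0$, and $\|\xi(a)\|_{n'}\le(2R)^{n'}|\xi_0(a)|\to0$ by the assumption at $a$. Hence
$$
\limsup_{m\to\infty}|x_0^m(\theta)-\tilde x_0^m(\theta)|\le22LR\,e^{bc\kappa(N+2)}\bigl(\mu e^{bc\kappa}\bigr)^n .
$$
Since $n$ is arbitrary, \eqref{eq:kappa} yields \eqref{eq:goal}.
\end{proof}

\subsection{Relatively compact trajectories}

\begin{lem}\label{lem:compact}
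For all $s,t\in[0,1]$ we have $\Kk(f_s)\subset Y_{s,t}$ and $H_{s,t}(\Kk(f_s))\subset\Kk(f_t)$.
\end{lem}

\begin{proof}
By symmetry we may take $s<t$. Fix $x\in\Kk(f_s)$ and let
$$
I=\{a\in[s,t]:\ x\in Y_{s,a},\ H_{s,a}(x)\in\Kk(f_a)\},\qquad a_*=\sup I .
$$
The set $I$ contains $s$. By Lemma~\ref{lem:formal}(a),(b), the trajectories $\bo_a(H_{s,a}(x))$, $a\in I$, are the coordinatewise limits of one sequence of polygons. Hence they are $2Ld$-Lipschitz in $a$ for the supremum distance. As $a\to a_*$ in $I$, they converge uniformly to a sequence $\{z_k\}$. A uniform limit of sequences with totally bounded range has totally bounded range, so $Z=\overline{\{z_k:k\in\Zz\}}$ is compact.

Since $\Gamma$ is locally Lipschitz, there are $\rho\in(0,\delta]$ and $c>0$ such that $\Gamma$ is $c$-Lipschitz on $B(z,2\rho)$ for every $z\in Z$. Choose $a\in I$ with $2Ld|a_*-a|<\rho$. Let $Q$ be the closure of the $f_a$-trajectory of $H_{s,a}(x)$. This set is compact and $f_a$-invariant, and each of its points is at distance less than $\rho$ from $Z$.

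Let $\theta\in[s,t]$ satisfy $2Ld|\theta-a|<\rho$. Lemma~\ref{lem:key} gives $Q\subset Y_{a,\theta}$. By Lemma~\ref{lem:formal}, the set $H_{a,\theta}(Q)$ is compact and $f_\theta$-invariant, and $\theta\in I$. So $I$ contains a neighborhood of $a_*$ in $[s,t]$. Therefore $a_*=t\in I$.
\end{proof}

\section{Structural stability}\label{sec:SS}

\subsection{The conjugacy. Proof of Theorem~\ref{thm:main}}

Put
$$
X_f=\{x\in Y_{0,1}:\ H_{0,1}(x)\in Y_{1,0}\},\qquad
X_g=\{y\in Y_{1,0}:\ H_{1,0}(y)\in Y_{0,1}\},
$$
and let $H$ be the restriction of $H_{0,1}$ to $X_f$. By Lemma~\ref{lem:formal}(a),(b), these are invariant $G_\delta$ sets and (H1) holds. By Lemma~\ref{lem:formal}(c),
$$
H_{1,0}\circ H_{0,1}=H_{0,0}=Id\ \text{ on }X_f,\qquad
H_{0,1}\circ H_{1,0}=H_{1,1}=Id\ \text{ on }X_g .
$$
Thus $H$ is a homeomorphism of $X_f$ onto $X_g$ with inverse $H_{1,0}$. Property (H3) follows from Lemma~\ref{lem:compact}, applied in both directions.

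Let $x\in A_f$. By \eqref{eq:growth} and Lemma~\ref{lem:key} with $\rho=\delta$, we have $x\in Y_{0,1}$. The point $y=H_{0,1}(x)$ satisfies $|g^k(y)-f^k(x)|\le2Ld<\delta/2$ for all $k$. Hence $\Gamma$ is $c(1+|k|)$-Lipschitz on $B(g^k(y),\delta/2)$. Lemma~\ref{lem:key} with $\rho=\delta/2$ gives $y\in Y_{1,0}$, so $x\in X_f$. The same argument, with the parameters $0$ and $1$ exchanged, gives $A_g\subset X_g$. This proves (H2). \qed

\subsection{Negligibility. Proof of Theorem~\ref{thm:sep}}

Adding a countable dense set to the generators of $E$, we may assume that $E$ is dense. By Example~\ref{ex:fin} we can take $A_f=A_g=E$. Each of the sets $\Bb\setminus X_f$ and $\Bb\setminus X_g$ is then a countable union of closed sets disjoint from $E$.

By a finite partition of unity, any continuous map of the Hilbert cube into $\Bb$ can be uniformly approximated by maps into convex hulls of finite subsets of $E$. Hence every closed set disjoint from $E$ is a $Z$-set. \qed

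\subsection{Chain classes. Proof of Theorem~\ref{thm:CR}}

Let $p,q$ be periodic points of $f$ with $|p-q|\le d_0$. Put $y_k=f^k(p)$ for $k<0$ and $y_k=f^k(q)$ for $k\ge0$. Then $|y_{j+i}-f^i(y_j)|\le R^Nd_0$ for all $j$ and $|i|\le N$. By \eqref{eq:const} and \eqref{eq:defect}, the defect of $\Gamma(y_j)$ along $\{y_{j+i}\}_{i\in\Zz}$ is at most $5\eta$. So $\|T_\by S_\by-Id\|\le5/64$ in the supremum norm.

It follows that the map
$$
u\mapsto u-T_\by S_\by u+\bigl\{\mathcal R\bigl(y_{k-1},(S_\by u)_{k-1}\bigr)+f(y_{k-1})-y_k\bigr\}_{k\in\Zz}
$$
is a contraction of the closed ball of radius $2d_0$ in $c_0(\Zz,\Bb)$ into itself. For its fixed point $u$, the sequence $\by+S_\by u$ is a trajectory of $f$. It is asymptotic to the orbit of $p$ in the past and to the orbit of $q$ in the future. Exchanging $p$ and $q$, we conclude that $p\sim q$. The periodic points are dense in $CR(f)$ and the relation $\sim$ is closed. Hence distinct chain classes are at distance at least $d_0$.

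Let $x,y$ belong to one class $\Omega$. By Theorem~\ref{thm:T}, there are periodic orbits passing arbitrarily close to both $x$ and $y$. Once they are $d_0/2$-close to $x$, they lie in $\Omega$. So $f|_\Omega$ is topologically transitive.

If $g\in\DUC(\Bb)$ is sufficiently $C^1$-close to $f$, it is generalized hyperbolic, and the preceding conclusions hold for $g$ with its own constants. By (H1) and (H3), the map $H$ takes $Per(f)$ onto $Per(g)$. Taking closures in $X_f$ and in $X_g$, we get
$$
H(CR(f)\cap X_f)=CR(g)\cap X_g .
$$
Each chain class is open in the chain-recurrent set. Therefore its periodic points are dense in it, and it meets $X_f$, respectively $X_g$, in a dense $G_\delta$ subset.

Finally, let $x,y\in\Omega\cap X_f$. The periodic orbits chosen above are mapped by $H$ to periodic orbits of $g$ that pass arbitrarily close to both $H(x)$ and $H(y)$. So these two points lie in one chain class of $g$. The same argument applies to $H^{-1}$, and this gives the required bijection. \qed

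\section{Discussion and open questions}\label{sec:disc}

\textbf{The exceptional set.}
The conjecture of \cite{T1} asks for $X_f=X_g=\Bb$. We neither prove nor disprove it for general Banach spaces. The proof of Theorem~\ref{thm:main} gives it whenever one field satisfies \eqref{eq:growth} along all trajectories, as in Example~\ref{ex:all}. In general, Lemma~\ref{lem:field} achieves this for any given moderate set, and in particular for any given point, but the field depends on that set. Along the remaining trajectories we have no bound on the growth of its Lipschitz constants, and Step~4 of Lemma~\ref{lem:key} does not apply.

\smallskip
\textbf{Nonseparable spaces.}
Without separability, $X_f$ is still residual in every chain class, and it can be made residual in any prescribed closed separable subspace. Our enumeration of cells is countable, and it does not give density in the whole space.

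\begin{quest}
Can $X_f$ and $X_g$ be chosen dense in every Banach space?
\end{quest}

\end{document}
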